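\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\let\tilde\widetilde
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sep}{^{\mathrm{sep}}}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\U}{U}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
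\newtheorem{example}[equation]{Example}
\newtheorem{para}[equation]{}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\title[Existence of pointwise conorms]{Existence of pointwise conorms for parascopic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider quasisplit connected reductive groups $\tilde G$ and $G$ over a field $k$,
related by a parascopic datum of full rank for a finite group $\Gamma$.
Adler and Lansky attached to such a datum a conorm,
which carries semisimple classes in the dual group $G^\wedge$ to those in $\tilde G^\wedge$.
They realized it by a morphism $G^\wedge\longrightarrow\tilde G^\wedge$,
called a pointwise conorm, in many cases, and left two tables of cases open.

We give a necessary and sufficient condition for a pointwise conorm to exist.
It is valid for all such data if $k$ is infinite.
If $k$ is finite, its necessity is proved under a tameness hypothesis that holds,
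for example, when the characteristic does not divide $|\Gamma|$.
When the condition holds, one can take a product of power maps followed by a homomorphism.
In particular, we settle every entry of both tables over every field.
The condition is not purely geometric, even over finite fields.
\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Suppose that $\tilde G$ and $G$ are quasisplit connected reductive groups
over a field $k$ of characteristic $p\geq0$,
and that $G$ is \emph{parascopic}, in the sense of Adler and Lansky \cite{AL1,AL2},
for an action of a finite group $\Gamma$ on the root datum of $\tilde G$.
Then the root system $\Phi$ of $G$ is a subsystem of the restricted root system $R$
obtained from the root system $\tilde\Phi$ of $\tilde G$.
We assume that the datum has \emph{full rank} (\S\ref{para:data}).
This is part of the definition in \cite{AL1},
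and it holds for fixed-point groups, endoscopic groups, and all of the torus-inclusive data
to which the analysis in \cite[\S11]{AL2} is reduced at its outset.

The datum determines a \emph{conorm}, a map from the semisimple classes of $G^\wedge$
to those of $\tilde G^\wedge$. For finite $k$, this lifts Lusztig series from $G(k)$ to $\tilde G(k)$.
With a view to lifting the families inside these series, one wants a map on all conjugacy classes.
Such a map is provided by a \emph{pointwise conorm}:
a $k$-morphism of varieties $G^\wedge\longrightarrow\tilde G^\wedge$
that respects conjugacy and restricts to a conorm on each maximal $k$-torus.
The main result of \cite{AL2}, Proposition 11.1, factors an arbitrary conorm into simple pieces,
and asserts that there is a pointwise conorm when no piece appears in Tables 11.1 and 11.2 there.
The ten rows of those tables are left undecided.
We know of no earlier proof that a pointwise conorm can fail to exist.

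Here we decide the existence question for the datum itself, without factoring it
(Theorem \ref{thm:main}).
There are two conditions.
The first restricts the components of $\Phi$ that have two root lengths.
The second asks for a $k$-rational solution to an explicit system of equations among root vectors.
If both hold, then there is a pointwise conorm given on a central cover of $G^\wedge$ by
\begin{equation}
\label{eq:intro}
(z,g_1,\ldots,g_r)\longmapsto\rho(z,g_1^{m_1},\ldots,g_r^{m_r}),
\end{equation}
where $\rho$ is a homomorphism, $z$ is central, and the $g_i$ lie in the simple factors.
If either fails, then there is no pointwise conorm of any form.
For finite $k$, this last assertion is proved only for \emph{tame} data (\S\ref{para:components});
see Remark \ref{rem:limits}.
When $k$ is finite, or $G$ is split, or $\Gamma$ is trivial,
the conditions can be read off from Table \ref{table:main}.

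For the cases left open in \cite{AL2}, the answer depends only on $p$
(Corollary \ref{cor:tables}).
The involution of type $A_{2n}$ always has a pointwise conorm.
Each of the other cases has one exactly when $p=2$,
except that the subsystem of $G_2$ requires $p=3$ instead.
The pairs $(E_6,F_4)$ and $(D_4,G_2)$ behave in the same way.
This corrects \cite[Example 11.2]{AL2} (see Remark \ref{rem:correction}).

Settling the tables would not by itself settle the general case.
For example, the lifting from $\SO(2n)$ to $\GL(2n)$ has a pointwise conorm,
although it factors through the lifting from $\Sp(2n)$, which has none if $n\geq2$ and $p\neq2$.
Moreover, there are arithmetic obstructions that the tables do not see.
Over a finite field, the lifting from split $\PGL(3)$ to split $\Spin(8)$ has a pointwise conorm
if and only if $|k|\not\equiv2\pmod3$ (Example \ref{ex:cube}).

Several of our ingredients have precedents.
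Treumann and Venkatesh \cite{TV} construct homomorphisms of dual groups in characteristic $p$
from automorphisms of order $p$, using exceptional isogenies in some cases.
Our positive results in characteristics $2$ and $3$ rest on the same isogenies.
The subgroups of type $A_2$ in groups of type $D_4$ that we meet are those fixed by triality automorphisms,
whose rational forms are classified in \cite{CEKT}.
The main difficulty for us is that a pointwise conorm need not be a homomorphism, or even equivariant.
Related rigidity questions, for maps of complex matrices that preserve spectra and commutativity,
are treated in \cite{Ch} and the works cited there.
Over finite fields there are only finitely many rational tori to work with.
We overcome this with an analogue of Kato's argument that the eigenprojections
of a pencil of diagonalizable matrices have no poles,
from his proof of the Motzkin--Taussky theorem \cite[Chapter II, \S2]{Ka}.

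\textbf{Outline.}
After fixing notation in \S\ref{sec:basic},
we introduce the two conditions in \S\ref{sec:pinnings} and solve the equations that occur in the second.
In \S\ref{sec:construction}, we construct the maps \eqref{eq:intro}.
In \S\ref{sec:frames}, we extract from a pointwise conorm a morphism of simply connected groups,
which we call a \emph{frame}.
In \S\ref{sec:obstructions}, we show that a frame forces both conditions.
The main theorem and its consequences are in \S\ref{sec:main}.

\section{Notation and preliminaries}
\label{sec:basic}

Write $\Gal(k)=\Gal(k\sep/k)$.
Points of varieties are taken over an algebraic closure $\bar k$ unless we say otherwise.
We use Hilbert's Theorem 90 in the following form:
a finite family of $k\sep$-lines that is permuted semilinearly by $\Gal(k)$
has an equivariant family of basis vectors.

\begin{para}[Parascopic data]
\label{para:data}
Let $\tilde T\subseteq\tilde G$ and $T\subseteq G$ be maximal $k$-tori,
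with root systems $\tilde\Phi$ and $\Phi$ and Weyl groups $\tilde W$ and $W$.
Let $\phi$ be an action of $\Gamma$ on the root datum of $(\tilde G,\tilde T)$
that commutes with $\Gal(k)$ and preserves a positive system.
Let $V$ be the space of $\Gamma$-coinvariants of $X^*(\tilde T)\otimes\Q$.
Using an invariant inner product, we identify $V$ with the space of invariants,
and the quotient map with orthogonal projection.
The image $R$ of $\tilde\Phi$ in $V$ is a possibly nonreduced root system.

A \emph{parascopic datum} \cite[Definition 2.1]{AL2} consists of $\phi$
and a $\Gal(k)$-equivariant homomorphism $q^*$ from $X^*(T)$ to the image of $X^*(\tilde T)$ in $V$,
such that $q^*(\Phi)\subseteq R$ and the transpose of $q^*$ takes $(q^*\alpha)^\vee$ to $\alpha^\vee$.
We regard $\Phi$ as a subset of $R$.
We assume throughout that the datum has \emph{full rank}, meaning that the image of $q^*$ spans $V$.
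Passing to an equivalent datum, we also assume that $T$ lies in a Borel $k$-subgroup,
so that $\Phi$ has a $\Gal(k)$-stable base $\Delta$.
\end{para}

\begin{para}[Components of $R$]
\label{para:components}
For the following facts, see \cite[\S2.8]{AL2} and \cite[\S1.3]{KS}.
The roots in $\tilde\Phi$ over a given $\alpha\in R$ form a $\Gamma$-orbit $\Theta_\alpha$.
Let $\Xi_\alpha=\Theta_{2\alpha}$ if $2\alpha\in R$, and $\Xi_\alpha=\Theta_\alpha$ otherwise.
The elements of $\Xi_\alpha$ are strongly orthogonal, as are their coroots,
and they have the same sum as the elements of $\Theta_\alpha$.
There is an embedding $w\mapsto\tilde w$ of $W$ in $\tilde W$ that takes the reflection in $\alpha$
to the product of the reflections in the elements of $\Xi_\alpha$.

The symbol $R_0$ will denote an irreducible component of $R$,
and $\tilde\Phi_0$ an irreducible component of $\tilde\Phi$ over it. Put $\Phi_0=\Phi\cap R_0$.
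Let $e=e(R_0)$ be $1$ if $R_0$ is simply laced, $3$ if it has type $G_2$, and $2$ otherwise.
Call $R_0$ \emph{folded} if the stabilizer of $\tilde\Phi_0$ in $\Gamma$ acts nontrivially on $\tilde\Phi_0$.
In that case, $(\tilde\Phi_0,R_0)$ is one of
$$
(A_{2n-1},C_n),\quad(A_{2n},BC_n),\quad(D_{n+1},B_n),\quad(E_6,F_4),\quad(D_4,G_2),
$$
and $\Theta_\alpha\cap\tilde\Phi_0$ has one element if $\alpha$ has maximal length in $R_0$,
and $e$ elements otherwise.
If $R_0$ is unfolded, then $\tilde\Phi_0\cong R_0$.
We write the roots of $BC_n$ as $\pm\eps_i$, $\pm\eps_i\pm\eps_j$, $\pm2\eps_i$.

Call $R_0$ \emph{critical} if $e\neq1$ and $e\neq p$.
Call the datum \emph{tame} if, for every root of $\tilde\Phi$ over a critical component,
the order of its stabilizer in $\Gamma$ is not divisible by $p$.
\end{para}

\begin{para}[Dual groups]
\label{para:dual}
Write $H=G^\wedge$ and $\tilde H=\tilde G^\wedge$,
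and let $S\subseteq H$ and $\tilde S\subseteq\tilde H$ be maximal $k$-tori dual to $T$ and $\tilde T$.
Duality maps, which are always understood to arise by conjugation from fixed dualities of the groups,
identify $X_*(S)$ with $X^*(T)$ and $X_*(\tilde S)$ with $X^*(\tilde T)$.
Thus $\beta\in\tilde\Phi$ is a cocharacter of $\tilde S$, and $\beta^\vee$ is a root of $\tilde H$.
We write $\tilde U_\beta$ for the root group of $\beta^\vee$, and similarly $U_\alpha\subseteq H$.
For $\alpha\in\Phi$, let $H_\alpha=\langle U_\alpha,U_{-\alpha}\rangle$,
let $S_\alpha$ be the largest subtorus of $\ker\alpha^\vee$,
and let $\tilde H_\alpha$ be generated by the $\tilde U_\beta$ with $\beta$ over a rational multiple of $\alpha$.
Let $Z$ be the maximal central torus of $H$.

The conorm $\nu\colon S\longrightarrow\tilde S$ is given on cocharacters by $\nu_*=|\Gamma|\,q^*$.
It satisfies $\nu\circ w=\tilde w\circ\nu$ for $w\in W$, and
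\begin{equation}
\label{eq:nu}
\nu_*(\alpha)=\frac{|\Gamma|}{|\Theta_\alpha|}\sum_{\beta\in\Xi_\alpha}\beta\qquad(\alpha\in\Phi).
\end{equation}
By full rank, the cocharacters of $\nu(S)$ span $V$,
and those of $\nu(S_\alpha)$ span the orthogonal complement of $\alpha$ in $V$. Hence
\begin{equation}
\label{eq:centralizers}
C_{\tilde H}(\nu(S))=\tilde S,\qquad C_{\tilde H}(\nu(S_\alpha))=\tilde H_\alpha\tilde S.
\end{equation}
\end{para}

Equivalent data and other choices of dual tori give conorms on every maximal $k$-torus of $H$
\cite[\S\S2.16--2.17]{AL2}. They can be recognized as follows.

\begin{lem}
\label{lem:conorms}
Let $g\in H(k\sep)$ be such that $S'=gSg\inv$ is a $k$-torus.
A $k$-homomorphism $\nu'\colon S'\longrightarrow\tilde H$ is a conorm if and only if
$\nu'\circ\Int(g)=\Int(\tilde g)\circ\nu$ for some $\tilde g\in\tilde H(k\sep)$.
\end{lem}

\begin{proof}
Equivalences and duality maps are given by conjugation,
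and $\nu$ is $W$-equivariant, so the condition is necessary.
Suppose that it holds.
By \eqref{eq:centralizers}, $\tilde g\tilde S\tilde g\inv$ is the centralizer of $\nu'(S')$, hence is a $k$-torus.
For $\sigma\in\Gal(k)$, let $w_\sigma\in W$ and $v_\sigma\in\tilde W$
be the images of $g\inv\sigma(g)$ and $\tilde g\inv\sigma(\tilde g)$.
Then $\nu\circ w_\sigma=v_\sigma\circ\nu$, so $v_\sigma=\tilde w_\sigma$ by \eqref{eq:centralizers}.
We finish as in the proof of \cite[Proposition 8.6]{AL2}.
In a quasisplit group, every cocycle with values in the Weyl group arises from a conjugating element
\cite[Theorem 1.1]{Ra}.
Transport the datum and the duality maps using $g$, $\tilde g$,
and such elements of $G(k\sep)$ and $\tilde G(k\sep)$.
This gives an equivalent datum whose conorm is $\nu'$.
\end{proof}

Taking $g=1$, we see that $\nu$ may be replaced by any other conorm on $S$.
This moves $\tilde S$ within its stable class, and does not affect \S\S\ref{para:data}--\ref{para:dual}.

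\begin{defn}
\label{defn:pointwise}
A \emph{pointwise conorm} \cite[Definition 8.1]{AL2} is a $k$-morphism of varieties
$f\colon H\longrightarrow\tilde H$ that carries each geometric conjugacy class into a geometric conjugacy class
and restricts to a conorm on each maximal $k$-torus.
Call $f$ \emph{absolute} if it restricts to a homomorphism on each maximal torus over $\bar k$.
\end{defn}

If $k$ is infinite, then every pointwise conorm is absolute.
Indeed, the set of $g$ for which $f$ is a homomorphism on $gSg\inv$ is closed,
and it contains the dense set $H(k)$.

\section{Linked roots and compatible pinnings}
\label{sec:pinnings}

Let $x^+(t)$ and $x^-(t)$ be the upper and lower unipotent matrices in $\SL(2)$ with off-diagonal entry $t$, and let
$$
\mathsf n=\begin{pmatrix}0&1\\-1&0\end{pmatrix}=x^+(1)x^-(-1)x^+(1)=x^-(-1)x^+(1)x^-(-1).
$$
These are the only factorizations of $\mathsf n$ of the forms $x^+x^-x^+$ and $x^-x^+x^-$.

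\begin{defn}
A \emph{pinning along $\Delta$} is a choice of nonzero vectors $X_\beta\in\Lie\tilde U_\beta(k\sep)$
for all $\beta\in\Xi_\alpha$ and $\alpha\in\Delta$.
Each $X_\beta$ determines, in the usual way, a homomorphism $\SL(2)\longrightarrow\tilde H$ with coroot $\beta$,
whose derivatives along $x^+$ and $x^-$ are $X_\beta$ and a vector $X_{-\beta}$.
Let $\rho_\alpha$ be the product of these commuting homomorphisms over $\beta\in\Xi_\alpha$, and put
$$
E_\alpha=\sum_{\beta\in\Xi_\alpha}X_\beta,\qquad F_\alpha=\sum_{\beta\in\Xi_\alpha}X_{-\beta}.
$$
The pinning is \emph{rational} if $\sigma X_\beta=X_{\sigma\beta}$ for all $\sigma\in\Gal(k)$,
and \emph{compatible} if
\begin{equation}
\label{eq:compatible}
[E_\alpha,F_{\alpha'}]=0\qquad\text{for all distinct $\alpha,\alpha'\in\Delta$.}
\end{equation}
Distinct $\alpha,\alpha'\in\Delta$ are \emph{linked} if $\beta^\vee-\beta'^\vee\in\tilde\Phi^\vee$
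for some $\beta\in\Xi_\alpha$ and $\beta'\in\Xi_{\alpha'}$.
\end{defn}

Only linked pairs contribute equations to \eqref{eq:compatible}.

\begin{lem}
\label{lem:linked}
Let $\alpha,\alpha'\in\Delta$ be distinct.
\begin{enumerate}[(a)]
\item
If they are linked, then they lie in one component $R_0$, with $e>1$.
They have the same length, and their angle is $90^\circ$ if $e=2$ and $120^\circ$ if $e=3$.
If $R_0$ is unfolded, then their coroots are short.
\item
If they lie in a folded component $R_0$, then they are linked if and only if
neither is multipliable and $\alpha-\alpha'\in R_0$.
In that case $\alpha-\alpha'$ has maximal length, while $\alpha$ and $\alpha'$ do not.
\item
For any pinning along $\Delta$, the elements $\rho_\alpha(x^+(s))$ and $\rho_{\alpha'}(x^-(t))$ commute
if and only if $st[E_\alpha,F_{\alpha'}]=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\alpha$ and $\alpha'$ are linked. They clearly lie in one component $R_0$.
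If it is unfolded, let $a=\alpha^\vee$ and $a'=\alpha'^\vee$ in $R_0^\vee$.
If it is folded, let $a$ and $a'$ be the nonmultipliable positive multiples of $\alpha$ and $\alpha'$ in $R_0$,
and recall that $\tilde\Phi_0$ is simply laced.
Either way, $a-a'$ is a root and $(a,a')\leq0$, so $|a-a'|^2\geq|a|^2+|a'|^2$.
Nonmultipliable roots have at most two lengths, whose squares are in the ratio $e$.
This gives (a) and the necessity in (b).
Conversely, under the conditions in (b), the same inequality shows that $\alpha-\alpha'$ has maximal length.
The root $\delta\in\tilde\Phi_0$ over it has positive inner product with each $\beta\in\Xi_\alpha\cap\tilde\Phi_0$,
so $\beta-\delta\in\Xi_{\alpha'}$.

Part (c) is clear for unlinked roots.
For linked roots, $ia-ja'$ is too long to be a root when $i,j\geq1$ and $i+j>2$.
So the root groups involved generate a nilpotent group of class at most two.
By the commutator formula, the coordinates of the commutator in (c) are those of $st[E_\alpha,F_{\alpha'}]$.
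\end{proof}

\begin{defn}
\label{defn:conditions}
An irreducible component of $\Phi$ is \emph{mixed} if it lies in a folded component $R_0$
and contains both a root of maximal length in $R_0$ and a shorter root.
Our two conditions on the datum are as follows.
\begin{itemize}
\item[(M)]
A critical component $R_0$ contains no mixed component if it is reduced,
and at most one if it has type $BC_n$.
\item[(P)]
For some choice of the conorm $\nu$ on $S$, there is a rational compatible pinning along $\Delta$.
\end{itemize}
To make (P) explicit, we use three conditions on a critical component $R_0$.
\begin{itemize}
\item[(L1)]
If $R_0$ is unfolded, then it contains no linked pair.
\item[(L2)]
If $R_0$ is folded and $e=2$, then it does not contain three pairwise linked roots.
\item[(L3)]
If $R_0$ is folded, $e=3$, and $\alpha,\alpha'\in R_0$ are linked,
then an element of $\Gal(k)$ that stabilizes $\tilde\Phi_0$ interchanges $\alpha$ and $\alpha'$
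if and only if it interchanges the two primitive cube roots of unity.
\end{itemize}
\end{defn}

\begin{rem}
\label{rem:dual-closed}
Condition (L1) says that $\Phi_0$ is \emph{dual-closed}, i.e., that $\Phi_0^\vee$ is closed in $R_0^\vee$.
This is a classical observation of Dynkin.
In one direction, a difference of simple coroots is never in $\Phi_0^\vee$.
In the other, a failure of closedness occurs in some plane,
which we may translate by $W$ so that it is spanned by two simple coroots.
The only nonclosed subsystems in rank two consist of the short roots of $B_2$ or $G_2$,
and there the two simple roots differ by a long root.
\end{rem}

\begin{prop}
\label{prop:pinnings}
\ 
\begin{enumerate}[(a)]
\item
Let $R'$ be a $\Gal(k)$-stable union of components of $R$.
If there is a rational compatible pinning along $\Delta\cap R'$,
then the critical components of $R'$ satisfy \textup{(L1)--(L3)}.
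\item
Suppose that $k$ is finite, or that no element of $\Gal(k)$ carries a simple root in a folded component
to a root linked with it.
If all critical components satisfy \textup{(L1)--(L3)}, then \textup{(P)} holds.
\end{enumerate}
\end{prop}

\begin{proof}
The unknowns $X_\beta$ and the equations \eqref{eq:compatible} fall into independent blocks.
A block is specified by a connected component $\{\alpha_1,\ldots,\alpha_c\}$ of the linking graph on $\Delta$
and a component $\tilde\Phi_0$ over it.
Since $\Gal(k)$ permutes the blocks, we may consider one block, replacing $k$ by the field fixed by its stabilizer.
Write $E_j$ and $F_j$ for the parts of $E_{\alpha_j}$ and $F_{\alpha_j}$ that belong to this block.
If $c=1$, then there are no equations, and Hilbert 90 gives a rational solution. Assume that $c\geq2$.

Suppose that $R_0$ is unfolded.
For a linked pair, Lemma \ref{lem:linked}(a) shows that the Chevalley structure constant in $[E_j,F_l]$ is $\pm e$.
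So there is no solution if $p\neq e$, and every choice is a solution if $p=e$.

Suppose that $R_0$ is folded and $e=2$.
Give the roots of $\tilde\Phi_0$ squared length $2$,
and write $\Xi_{\alpha_j}\cap\tilde\Phi_0=\{\xi_j\pm\eta_j\}$,
where the diagram involution fixes $\xi_j$ and negates $\eta_j$. Both are unit vectors.
Then $\alpha_j$ and $\alpha_l$ are linked if and only if $\xi_j\perp\xi_l$ and $\eta_j=\pm\eta_l$.
By connectedness, we may take all $\eta_j$ equal to one vector $\eta$.
For $j\neq l$, both of $(\xi_j,\xi_l)\pm1$ lie in $\{-1,0,1\}$, so $\xi_j\perp\xi_l$.
Thus the $\alpha_j$ are pairwise linked, and the $\xi_j\pm\eta$ generate a system of type $D_{c+1}$.
Realize its root vectors in the exterior square of a quadratic space
with hyperbolic pairs $(v_j,v_j')$ for the $\xi_j$ and $(v,v')$ for $\eta$. Then
$$
E_j=v_j\wedge(a_jv+b_jv'),\qquad F_j=(a_jb_j)\inv(a_jv+b_jv')\wedge v_j'
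$$
with $a_jb_j\neq0$, and $[E_j,F_l]=0$ if and only if $a_j/b_j=-a_l/b_l$.
So there is a solution over $k\sep$ if and only if $c=2$ or $p=2$.

Suppose that $R_0$ is folded and $e=3$, so that $c=2$.
Let $\theta$ be an automorphism of $\tilde\Phi_0$ of order three coming from $\Gamma$,
and let $\delta\in\tilde\Phi_0$ lie over $\alpha_1-\alpha_2$.
The roots over $\alpha_1$ and $\alpha_2$ are $\beta_i=\theta^i\beta_0$ and $\beta_i'=\beta_i-\delta$, for $i\in\Z/3$.
Fix a vector $X_\delta$. A computation in $\SL(3)$ gives
$$
[X_{\beta_i},X_{-\beta_i'}]=t_iX_\delta,\qquad[X_{\beta_i'},X_{-\beta_i}]=t_i\inv X_{-\delta}
$$
for nonzero scalars $t_i$.
The equations are $\sum t_i=\sum t_i\inv=0$.
They say that $\prod(x-t_i)=x^3-t_0t_1t_2$,
that is, that $t_{i+1}=\omega t_i$ for all $i$, where $\omega$ is a root of $x^2+x+1$.
An element $\sigma\in\Gal(k)$ commutes with $\theta$.
So it carries a solution with invariant $\omega$ to one with invariant $\sigma(\omega)$ if it fixes $\alpha_1$,
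and $\sigma(\omega)\inv$ otherwise.
The solutions with a given invariant are therefore $\Gal(k)$-stable exactly when $p=3$ or (L3) holds.
This completes the proof of (a).

It remains to find rational solutions in the folded cases.
The equations depend only on the lines $\ell_j$ spanned by the $E_j$.
Let $\mathcal L$ be the set of solutions $(\ell_1,\ldots,\ell_c)$, with a fixed invariant $\omega$ if $e=3$.
Under the hypotheses of (b), $\mathcal L$ is $\Gal(k)$-stable,
and every line $\ell_1$ with no zero coordinate extends to exactly one element of $\mathcal L$.
If $\Gal(k)$ fixes each $\alpha_j$, then we choose $\ell_1$ rational and obtain a rational point of $\mathcal L$.
If $k$ is finite, then we note that $\mathcal L$ is a single orbit of the torus $\tilde S$, and apply Lang's theorem.
In either case, Hilbert 90 provides equivariant vectors $E_j\in\ell_j$.
\end{proof}

\section{Construction of pointwise conorms}
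\label{sec:construction}

Let $H_{\mathrm{sc}}=\prod_CH_C$ be the simply connected cover of the derived group of $H$,
where $C$ runs over the irreducible components of $\Phi$.
Let $\pi\colon Z\times H_{\mathrm{sc}}\longrightarrow H$ be the natural central isogeny.
Fix a $\Gal(k)$-stable pinning of $H_{\mathrm{sc}}$,
given by homomorphisms $j_\alpha\colon\SL(2)\longrightarrow H_{\mathrm{sc}}$ for $\alpha\in\Delta$.

\begin{defn}
A pointwise conorm $f$ is \emph{standard} if there are a $k$-homomorphism
$\rho\colon Z\times H_{\mathrm{sc}}\longrightarrow\tilde H$ and positive integers $m_C$ such that
$$
f\bigl(\pi(z,(g_C))\bigr)=\rho\bigl(z,(g_C^{m_C})\bigr).
$$
\end{defn}

A standard pointwise conorm is clearly absolute.
To construct one, we use the following theorem of Steinberg \cite[\S5]{St};
see also \cite[Theorem C.2.29]{CGP}.

\begin{thm}
\label{thm:steinberg}
Let $D$ be a torus in a linear algebraic group over $\bar k$,
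and $A$ a linearly independent set of characters of $D$.
For each $a\in A$, let $K_a$ be a connected reductive subgroup with maximal torus $D$,
roots $\pm a$, and root groups $U_{\pm a}$.
Suppose that $U_a$ commutes with $U_{-b}$ whenever $a\neq b$.
Then the $K_a$ generate a reductive group with maximal torus $D$, whose root system has base $A$.
\end{thm}

\begin{prop}
\label{prop:construction}
If \textup{(M)} and \textup{(P)} hold, then there is a standard pointwise conorm.
\end{prop}

\begin{proof}
Choose $\nu$ and a pinning as in (P).
By Lemma \ref{lem:linked}(c),
\begin{equation}
\label{eq:commute}
\text{$\rho_\alpha(x^+(s))$ commutes with $\rho_{\alpha'}(x^-(t))$ whenever $\alpha\neq\alpha'$.}
\end{equation}

We first modify some of the $\rho_\alpha$.
Suppose that $C$ is a mixed component in a critical component $R_0$.
By (M), $R_0$ has type $BC_n$ and contains no other mixed component. Also $p\neq2$.
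Exactly one simple root $\alpha$ of $C$ has maximal length; say $\alpha=2\eps_1$.
The group $\tilde H_\alpha$ is a product of factors of type $A_2$, with simple coroots $\Theta_{\eps_1}$.
Choose root vectors for these, equivariantly as $C$ varies.
Redefine $\rho_\alpha$ to be the homomorphism, given in each factor by the symmetric square,
whose derivative along $x^+$ is the sum of these vectors and whose coroot is $2\sum_{\beta\in\Xi_\alpha}\beta$.
If $a'$ is the nonmultipliable positive multiple of another simple root in $R_0$,
then $(\eps_1,a')\leq0$, so $\eps_1-a'$ is neither zero nor a root.
Hence \eqref{eq:commute} still holds.

Let $h_\alpha$ be the coroot of $\rho_\alpha$.
By \eqref{eq:nu}, $\nu_*(\alpha)=m_\alpha h_\alpha$, where $m_\alpha=|\Gamma|/|\Theta_\alpha|$,
except that $m_\alpha=|\Gamma|/|\Theta_{\alpha/2}|$ for the roots just modified.
By \S\ref{para:components}, $m_\alpha$ is constant on $\Delta\cap C$ unless $C$ is mixed and $e=p$,
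in which case it takes two values with ratio $p$.
Let $m_C$ be its least value on $\Delta\cap C$, and put $r_\alpha=m_\alpha/m_C$.

The torus $D=\nu(S)$ contains the image of $h_\alpha$ and normalizes $\rho_\alpha(\SL(2))$.
It acts on $\rho_\alpha(x^+(t))$ through a character $a_\alpha$, because all roots in a $\Gamma$-orbit agree on $D$.
The character $a_\alpha\circ\nu$ is trivial on $S_\alpha$ and pairs with $\alpha$ to give $2m_\alpha$,
so it equals $m_\alpha\alpha^\vee$.
In particular, the $a_\alpha$ are linearly independent.
By \eqref{eq:commute} and Theorem \ref{thm:steinberg},
$D$ and the images of the $\rho_\alpha$ generate a reductive group $K$
with simple roots $a_\alpha$ and simple coroots $h_\alpha$.

The map on cocharacters given by $\alpha\mapsto r_\alpha h_\alpha$ has transpose
$a_\alpha\mapsto r_\alpha\alpha^\vee$, and each $r_\alpha$ is $1$ or $p$.
By the isogeny theorem \cite{St}, there is an isogeny $\rho$ from $H_{\mathrm{sc}}$ onto the derived group of $K$ with
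$$
\rho\circ j_\alpha=\rho_\alpha\circ\Fr_{r_\alpha}\qquad(\alpha\in\Delta),
$$
where $\Fr_r$ raises matrix entries to the $r$th power.
The groups $j_\alpha(\SL(2,k\sep))$ generate a dense subgroup,
so these formulas show that $\rho$ is defined over $k\sep$ and commutes with $\Gal(k)$.
Since $\nu(Z)$ is central in $K$, we can extend $\rho$ to $Z\times H_{\mathrm{sc}}$ using $\nu$.

Put $\hat f(z,(g_C))=\rho(z,(g_C^{m_C}))$.
This is a $k$-morphism, since $m_C$ is constant on Galois orbits.
It agrees with $\nu\circ\pi$ on the maximal torus $\pi\inv(S)$.
Hence $\hat f(cx)=\nu(\pi(c))\hat f(x)=\hat f(x)$
for every scheme-valued point $c$ of the central subgroup $\ker\pi$.
So $\hat f$ descends to a $k$-morphism $f\colon H\longrightarrow\tilde H$.
We have $f|_S=\nu$ and $f\circ\Int(\pi(g))=\Int(\rho(g))\circ f$.
Thus $f$ respects conjugacy.
Every maximal $k$-torus of $H$ is conjugate to $S$ under $H_{\mathrm{sc}}(k\sep)$,
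so $f$ restricts to a conorm on it by Lemma \ref{lem:conorms}.
\end{proof}

\section{Frames coming from pointwise conorms}
\label{sec:frames}

Let $R'$ be a $\Gal(k)$-stable union of components of $R$.
Let $J$ be the product of the $H_C$ with $C\subseteq R'$,
and $\tilde J$ the product of the simple factors of $\tilde H_{\mathrm{sc}}$ that lie over $R'$.
Write $S_J$, $\tilde S_J$, $J_\alpha$, $\tilde J_\alpha$ for their subgroups corresponding to
$S$, $\tilde S$, $H_\alpha$, $\tilde H_\alpha$.
We will repeatedly use the fact that invertible regular functions on a connected semisimple group,
or on its product with an affine space, are constant.

\begin{defn}
A \emph{frame over $R'$} is a morphism of varieties $u\colon J\longrightarrow\tilde J$ with the following properties.
\begin{itemize}
\item[(F1)]
If $n\in N_J(S_J)$ represents $w$, then $u(n)$ represents $\tilde w$, and $u(gn)=u(g)u(n)$ for all $g\in J$.
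\item[(F2)]
$u(gJ_\alpha)\subseteq u(g)\tilde J_\alpha$ for all $g\in J$ and $\alpha\in\Phi\cap R'$.
\end{itemize}
\end{defn}

In particular, $u(1)=1$. The next lemma is needed only when $k$ is finite.

\begin{lem}
\label{lem:no-poles}
Let $\OO=\bar k[[t]]$, with fraction field $\mathcal K$.
Let $M$ be a connected reductive $\bar k$-group with maximal torus $D$.
Suppose that $\gamma\in D(\OO)$, and that $b(\gamma)-1$ has valuation at most one for every root $b$.
If $x\in M(\mathcal K)$, and $x\gamma x\inv$ lies in $M(\OO)$ and has semisimple reduction,
then $x\in M(\OO)D(\mathcal K)$.
\end{lem}

\begin{proof}
Let $U$ be the unipotent radical of a Borel subgroup containing $D$.
By the Iwasawa decomposition, we may assume that $x\in U(\mathcal K)$.
Then $x\gamma x\inv\in U(\OO)\gamma$.
Its reduction is semisimple, hence conjugate under $U(\bar k)$ to the reduction $\gamma(0)$ of $\gamma$.
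So we may assume that $x\gamma x\inv\equiv\gamma\pmod t$.

Suppose that $x$ involves only roots of height at least $j$, and let $x_b$ be its coordinates in height $j$.
The corresponding coordinates of $x\gamma x\inv\gamma\inv$ are $(1-b(\gamma))x_b$, and they lie in $t\OO$.
Hence $x_b\in\OO$, and $x_b\in t\OO$ unless $b(\gamma(0))=1$.
The product $x_1$ of the root elements with coordinates $x_b$
therefore lies in $U(\OO)$ and commutes with $\gamma$ modulo $t$.
Replacing $x$ by $x_1\inv x$ preserves our assumptions and increases $j$.
After finitely many steps, $x=1$.
\end{proof}

\begin{prop}
\label{prop:frame}
Let $f$ be a pointwise conorm, and take $\nu=f|_S$.
\begin{enumerate}[(a)]
\item
If $f$ is absolute, then there is a frame over $R'=R$ that is defined over $k$.
\item
Suppose that $k$ is finite and the datum is tame.
Let $R'$ be the union of the critical components that contain a linked pair or a mixed component.
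Then there is a frame over $R'$ that is defined over an extension of $k$ of odd degree.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\tilde S^\circ$ be the set of strongly regular elements of $\tilde S$,
that is, those killed by no root and fixed by no nontrivial element of $\tilde W$.
By \eqref{eq:centralizers}, $S^\circ:=\nu\inv(\tilde S^\circ)$ is a dense open subset of $S$.
Conjugation makes $\tilde H/\tilde S\times\tilde S^\circ$ a finite \'etale cover of the strongly regular locus in $\tilde H$.
Hence $(y,t)\mapsto(yty\inv,t)$ is an immersion of this variety into $\tilde H\times\tilde S^\circ$.
Since $f(gsg\inv)$ is conjugate to $\nu(s)$, we obtain a unique $k$-morphism
$\varphi\colon H/S\times S^\circ\longrightarrow\tilde H/\tilde S$ such that
\begin{equation}
\label{eq:phi}
f(gsg\inv)=\varphi(g,s)\,\nu(s)\,\varphi(g,s)\inv.
\end{equation}
By uniqueness,
\begin{equation}
\label{eq:phi-W}
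\varphi(1,s)=\tilde S,\qquad\varphi(gw,s)=\varphi(g,w(s))\,\tilde w\quad(w\in W).
\end{equation}
The adjoint group $M$ of $\tilde J$ is a quotient of $\tilde H$. Let $D$ be the image of $\tilde S$ in $M$.
From now on, we read \eqref{eq:phi} in $M$, and regard $\varphi$ as a map to the affine variety $M/D=\tilde J/\tilde S_J$.

In case (a), put $S^1=S$.
In case (b), let $S^1$ be the complement in $S$ of the kernels of those characters $\beta^\vee\circ\nu$
that are nontrivial on $Z$.
Then $S^1$ is a $W$-stable open set that contains $S^\circ$ and meets $Z$.
We claim that $\varphi$ extends to $H/S\times S^1$.

In case (a), fix $g$.
The strongly regular elements $f(gsg\inv)$, for $s\in S^\circ$, commute, and so they have a common centralizer.
Thus $\varphi(g,s)$ stays in one $\tilde W$-orbit.
As $S^\circ$ is irreducible, $\varphi$ is independent of $s$, and the claim follows.

In case (b), let $\beta\in\tilde\Phi$ have image $\bar\beta\in R_0\subseteq R'$,
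and suppose that $\beta^\vee\circ\nu$ is trivial on $Z$.
We show that its differential is nonzero.
By full rank, $\bar\beta$ lies in the span of $\Phi_0$,
so $\langle\alpha,\bar\beta^\vee\rangle\neq0$ for some $\alpha\in\Phi_0$.
If $e=2$, then this integer divides $4$.
If $e=3$, then $\Phi_0$ contains a subsystem of type $A_2$ by the choice of $R'$.
We may then take $\alpha$ neither orthogonal nor proportional to $\bar\beta$, so that the integer divides $3$.
The coroot $\bar\beta^\vee$ is the sum of the $\Gamma$-orbit of $\beta^\vee$, or twice that sum.
Hence $\langle\nu_*\alpha,\beta^\vee\rangle$ divides
$|\mathrm{Stab}_\Gamma(\beta)|\,\langle\alpha,\bar\beta^\vee\rangle$.
This is prime to $p$, by tameness and because $p\neq e$. So $d(\beta^\vee\circ\nu)\neq0$.

Suppose now that $\varphi$ does not extend.
Then some regular function on $M/D$ pulls back to a function with a polar divisor on the smooth variety $H/S\times S^1$.
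Choose a point $(g,s_0)$ at which the reciprocal of this function is regular and zero.
A general line through $s_0$, in coordinates on $S$, gives a point $s(t)\in S(\OO)\cap S^\circ(\mathcal K)$.
By the preceding paragraph and the definition of $S^1$,
the image $\gamma$ of $\nu(s(t))$ in $D(\OO)$ satisfies the hypothesis of Lemma \ref{lem:no-poles}.
The element $f(gs(t)g\inv)$ is integral, and its reduction is conjugate to $\nu(s_0)$, hence is semisimple.
Lifting $\varphi(g,s(t))$ to $M(\mathcal K)$, as we may since $D$ is split,
we conclude from the lemma that $\varphi(g,s(t))$ is integral.
This contradicts the choice of $(g,s_0)$, and proves the claim.

By continuity, \eqref{eq:phi} and \eqref{eq:phi-W} hold on $H/S\times S^1$.
Let $\alpha\in\Phi\cap R'$ and $h\in H_\alpha$.
For $s$ in a dense open subset of $S_\alpha$, the centralizer in $M$ of $\nu(s)$ is that of $\nu(S_\alpha)$.
Since $h$ commutes with $s$, equations \eqref{eq:phi} and \eqref{eq:centralizers} show that
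\begin{equation}
\label{eq:phi-alpha}
\text{$\varphi(gh,s)$ and $\varphi(g,s)$ have the same image in $\tilde J/\tilde J_\alpha\tilde S_J$.}
\end{equation}
By continuity, this holds for all $s\in S_\alpha\cap S^1$.

Choose $z\in Z\cap S^1$. In case (a), take $z=1$ and $k'=k$.
In case (b), take $z$ rational over a large extension $k'$ of odd degree.
Then $z$ is fixed by $W$ and lies in every $S_\alpha$.
The map $\varphi(\,\cdot\,,z)$ gives a $k'$-morphism $J\longrightarrow\tilde J/\tilde S_J$.
Over $k\sep$, the torus $\tilde S_J$ is split and the simply connected group $J$ has trivial Picard group.
So this morphism lifts to $u\colon J\longrightarrow\tilde J$, and we may arrange that $u(1)=1$.
Morphisms from $J$ to a torus are constant, so $u$ is unique, hence is defined over $k'$.

If $n$ represents $w$, then by \eqref{eq:phi-W} the morphism $g\mapsto u(g)\inv u(gn)$
takes values in the coset $\tilde w\tilde S_J$. It is therefore constant, which gives (F1).
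By \eqref{eq:phi-alpha}, the morphism $h\mapsto u(g)\inv u(gh)$ maps $J_\alpha$ to $\tilde J_\alpha\tilde S_J$.
Its image in the torus $\tilde J_\alpha\tilde S_J/\tilde J_\alpha$ is constant, which gives (F2).
\end{proof}

\section{Obstructions coming from frames}
\label{sec:obstructions}

In this section, $u$ is a frame over $R'$.
When we consider a component $\tilde\Phi_0$ over $R_0\subseteq R'$,
we compose $u$ with the projection to the corresponding simple factor of $\tilde J$, without changing notation.

\begin{prop}
\label{prop:mixed}
Condition \textup{(M)} holds for every critical component $R_0\subseteq R'$.
\end{prop}

\begin{proof}
Suppose that $R_0$ is reduced and contains a mixed component $C$.
The groups $J_\alpha$ with $\alpha\in C$ long belong to the short roots of $H_C$.
They generate $H_C$, since each long root group occurs with coefficient $\pm e\neq0$
in a commutator of short root groups.
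By (F2), $u(H_C)$ lies in the group generated by the $\tilde U_\beta$
for which $\beta\in\tilde\Phi_0$ is fixed by the stabilizer of $\tilde\Phi_0$ in $\Gamma$.
Let $\alpha'\in C$ be short, and let $\beta_1\neq\beta_2$ lie in $\Xi_{\alpha'}\cap\tilde\Phi_0$.
The cocharacter $\beta_1-\beta_2$ is orthogonal to all of the fixed roots, so $u(H_C)$ centralizes it.
But by (F1), $u$ takes a representative of the reflection in $\alpha'$ to an element that negates it.
This is a contradiction.

Suppose that $R_0$ has type $BC_n$ and contains two mixed components.
We may assume that one contains $2\eps_1$, $2\eps_2$, $\eps_1+\eps_2$,
and that the other contains $2\eps_3$, $2\eps_4$, $\eps_3+\eps_4$.
Write $J_i=J_{2\eps_i}$, and let $n_i\in J_i$ represent the reflection.
Our factor of $\tilde J$ is $\SL(Y_0\oplus Y_1\oplus\cdots\oplus Y_n)$,
where $Y_0$ is a line, the other $Y_i$ are planes, and $\tilde J_{2\eps_i}$ projects to $\SL(Y_i\oplus Y_0)$.

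Since $2\eps_1+2\eps_2$ is twice a cocharacter of $S_J$, we have $n_1^2=n_2^2$.
So $u(n_1)^2=u(n_2)^2$ lies in $\SL(Y_1\oplus Y_0)\cap\SL(Y_2\oplus Y_0)$, which is trivial.
Thus $u(n_1)$ is an involution that interchanges the two weight lines in $Y_1$.
It has determinant $-1$ on $Y_1$, and so acts by $-1$ on $Y_0$.
Likewise, $u(n_3)$ acts by $-1$ on $Y_0$, and it acts trivially on $Y_1$.

Let $h\in J_1$ and $h'\in J_3$. Applying (F2) to $hh'=h'h$ in both ways gives
$$
u(h)Y_1=u(hh')Y_1\subseteq u(hh')(Y_1\oplus Y_0)=u(h')(Y_1\oplus Y_0).
$$
The span of the spaces $u(h)Y_1$ is $Y_1$ or $Y_1\oplus Y_0$.
In the first case $u(J_1)$ stabilizes $Y_1$, and in the second $u(J_3)$ stabilizes $Y_1\oplus Y_0$.
The determinant on the stable space is then an invertible function on $J_1$ or $J_3$, hence is constant.
But it is $1$ at the identity and $-1$ at $n_1$ or $n_3$. Since $p\neq2$, this is a contradiction.
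\end{proof}

\begin{prop}
\label{prop:compatible}
If $u$ is defined over $k$, then there is a rational compatible pinning along $\Delta\cap R'$.
\end{prop}

\begin{proof}
Let $\alpha\in\Delta\cap R'$, and put $n_\alpha=j_\alpha(\mathsf n)$.
If $\alpha$ is multipliable or divisible in $R$, then it is linked to no other root,
and we choose its vectors $X_\beta$ using Hilbert 90.
Otherwise, $\tilde J_\alpha$ is the derived group of a Levi subgroup of $\tilde J$,
and is the direct product of copies of $\SL(2)$ indexed by $\Xi_\alpha$.
By (F1) and (F2), $u(n_\alpha)$ lies in this product and is antidiagonal in each factor.
So there is a unique choice of the $X_\beta$ for which
\begin{equation}
\label{eq:rho-n}
\rho_\alpha(\mathsf n)=u(n_\alpha),
\end{equation}
where we now regard $\rho_\alpha$ as a map to $\tilde J$.
By uniqueness, the resulting pinning is rational.
It remains to check \eqref{eq:compatible} for a linked pair $\alpha,\alpha'$, in one simple factor of $\tilde J$ at a time.

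\emph{The case $e=2$.}
The images of $\rho_\alpha$ and $\rho_{\alpha'}$ lie in the derived group of a Levi subgroup.
We can take this group to be $\Sp(4)$ if $R_0$ is unfolded, by Lemma \ref{lem:linked}(a),
and $\SL(4)$ if $R_0$ is folded, by the proof of Proposition \ref{prop:pinnings}.
In the natural four-dimensional representation,
each of $\rho_\alpha$ and $\rho_{\alpha'}$ is a sum of two copies of the standard representation.
So $\rho_\alpha(\mathsf n)=E_\alpha-F_\alpha$ as matrices, and similarly for $\alpha'$.
Since $\alpha$ and $\alpha'$ are orthogonal simple roots, $n_\alpha$ and $n_{\alpha'}$ commute.
By (F1) and \eqref{eq:rho-n},
$$
[E_\alpha-F_\alpha,\,E_{\alpha'}-F_{\alpha'}]=0.
$$
The four terms of this bracket have distinct weights for $\nu(S)$, so each of them vanishes.

\emph{The case $e=3$.}
Our factor is either $\Spin(8)$, or $G_2$, which we embed in $\Spin(8)$ as the fixed group of a pinned triality.
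Let $\Phi_1$ be the system of type $A_2$ with base $\{\alpha,\alpha'\}$.
Identify it with the set of short roots of $G_2$, viewed as characters of the triality-fixed torus.
For $\gamma\in\Phi_1$, the roots of $\Spin(8)$ that restrict to $\pm\gamma$ give a subgroup
$$
M_\gamma=M_{\gamma,1}\times M_{\gamma,2}\times M_{\gamma,3}\cong\SL(2)^3,
$$
which contains the image of $\tilde J_\gamma$.
We take the upper unipotent matrices in each factor to have weight $\gamma$.

Let $Y^1$, $Y^2$, $Y^3$ be the vector and half-spin representations.
Each has one-dimensional weight spaces $Y^i_\gamma$ for $\gamma\in\Phi_1$, and a two-dimensional zero weight space.
We can number the factors so that $M_\gamma$ acts on the two $\gamma$-strings of length two in $Y^i$
through the standard representation of $M_{\gamma,i}$,
and on $Y^i_\gamma\oplus Y^i_0\oplus Y^i_{-\gamma}$ through the tensor product of the other two factors.
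(For the vector representation, this describes the Levi subgroup $\GL(2)\times\SO(4)$. The others follow by triality.)

Let $x_\gamma$ parametrize the root group $U_\gamma$ of $J$,
with $x_{\pm\gamma}=j_\gamma\circ x^\pm$ for $\gamma\in\{\alpha,\alpha'\}$. By (F2),
$$
y_\gamma(g,a):=u(g)\inv u(gx_\gamma(a))\in M_\gamma.
$$
Let $I^+$ (resp.\ $I^-$) be the set of $i$ for which the upper (resp.\ lower) off-diagonal entry
of the $i$th component of $y_\gamma$ is not identically zero on $J\times\mathbb A^1$.
These sets do not depend on $\gamma$.
Indeed, for $n\in N_J(S_J)$, property (F1) gives
$$
u(gn\inv)\inv u\bigl(gn\inv\cdot nx_\gamma(a)n\inv\bigr)=u(n)\,y_\gamma(g,a)\,u(n)\inv,
$$
and the inner automorphism $\Int(u(n))$ respects our numbering.
Also $I^+\cup I^-=\{1,2,3\}$,
because $u(n_\alpha)$ is a product of values of $y_{\pm\alpha}$ and is diagonal in no factor.

We claim that $I^+$ or $I^-$ is empty.
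Let $\gamma,\gamma'\in\Phi_1$ make an angle of $60^\circ$.
Then $x_\gamma(a)$ and $x_{\gamma'}(b)$ commute, so
$$
y_\gamma(g,a)\,y_{\gamma'}(gx_\gamma(a),b)=y_{\gamma'}(g,b)\,y_\gamma(gx_{\gamma'}(b),a).
$$
Compare the matrix entries of the two sides from $Y^i_{\gamma'-\gamma}$ to $Y^i_\gamma$.
On the right, $y_\gamma$ produces the weights $\gamma'-\gamma$ and $\gamma'$,
and neither lies in the $\gamma'$-string through $\gamma$. So the entry is zero.
On the left, the only contribution passes through the weight $-\gamma$.
Up to a nonzero constant, it is the lower entry of the $i$th component of $y_{\gamma'}$
times the upper entries of the other two components of $y_\gamma$.
As $J\times\mathbb A^2$ is irreducible, one of these three entries vanishes identically.
So we cannot have one index in $I^-$ and the other two in $I^+$.
Using the opposite weights, we get the same statement with $I^+$ and $I^-$ interchanged.
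But if both sets were nonempty, then, their union being $\{1,2,3\}$, one of these two patterns would occur.
This proves the claim.

Suppose that $I^-$ is empty.
Then each $y_\gamma$ is upper triangular.
Its diagonal entries are invertible functions, hence equal to their value $1$ at $a=0$.
By (F1) and \eqref{eq:rho-n}, for every $g$ we have
$$
\rho_\alpha(\mathsf n)=y_\alpha(g,1)\;y_{-\alpha}\bigl(gx_\alpha(1),-1\bigr)\;y_\alpha\bigl(gx_\alpha(1)x_{-\alpha}(-1),1\bigr).
$$
The uniqueness of the factorization of $\mathsf n$ in each factor of $M_\alpha$ gives
$$
y_\alpha(g,1)=\rho_\alpha(x^+(1)),\qquad y_{-\alpha}(g,-1)=\rho_\alpha(x^-(-1))\qquad\text{for all $g$,}
$$
and likewise for $\alpha'$.
Since $x_\alpha(1)$ commutes with $x_{-\alpha'}(-1)$,
it follows that $\rho_\alpha(x^+(1))$ commutes with $\rho_{\alpha'}(x^-(-1))$.
By Lemma \ref{lem:linked}(c), $[E_\alpha,F_{\alpha'}]=0$.
If instead $I^+$ is empty, then the other factorization of $\mathsf n$ gives $[E_{\alpha'},F_\alpha]=0$ in the same way.
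Interchanging $\alpha$ and $\alpha'$ yields the remaining relation in either case.
\end{proof}

\section{Describing the data that have pointwise conorms}
\label{sec:main}

We can now prove our main result.

\begin{thm}
\label{thm:main}
Let $\tilde G$ and $G$ be quasisplit connected reductive groups over a field $k$,
and let $(\phi,q^*)$ be a parascopic datum of full rank for $(\tilde G,\Gamma,G)$.
The following are equivalent.
\begin{enumerate}[(a)]
\item
There is an absolute pointwise conorm.
\item
There is a standard pointwise conorm.
\item
Conditions \textup{(M)} and \textup{(P)} of Definition \ref{defn:conditions} hold.
\end{enumerate}
If $k$ is infinite or the datum is tame, then they are equivalent to:
\begin{enumerate}
\item[(d)]
There is a pointwise conorm.
\end{enumerate}
Statements \textup{(a)--(c)} always imply:
\begin{enumerate}
\item[(e)]
Every critical component of $R$ satisfies the condition in Table \ref{table:main}.
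\end{enumerate}
They are equivalent to \textup{(e)} if $k$ is finite,
or if no element of $\Gal(k)$ carries a simple root in a folded component to a root linked with it;
in particular, if $G$ is split or $\Gamma$ is trivial.
\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|p{6.6cm}}
$(\tilde\Phi_0,R_0)$ & critical if & condition on $\Phi_0=\Phi\cap R_0$\\
\hline
unfolded, $e>1$ & $p\neq e$ & $\Phi_0$ is dual-closed in $R_0$.\\
$(A_{2n-1},C_n)$ & $p\neq2$ & Every component of $\Phi_0$ is simply laced.\\
$(A_{2n},BC_n)$ & $p\neq2$ & At most one component of $\Phi_0$ of rank $\geq2$ contains a root $2\eps_i$.\\
$(D_{n+1},B_n)$, $(E_6,F_4)$ & $p\neq2$ & Every component of $\Phi_0$ is simply laced,
and $\Delta$ does not contain three mutually orthogonal short roots of $R_0$.\\
$(D_4,G_2)$ & $p\neq3$ & $\Phi_0\neq R_0$, and (L3) holds if $\Phi_0$ is the set of short roots.\\
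\end{tabular}
\medskip
\caption{Conditions for the existence of a pointwise conorm}
\label{table:main}
\end{table}

\begin{proof}
Proposition \ref{prop:construction} shows that (c) implies (b), which implies (a), which implies (d).
Propositions \ref{prop:frame}(a), \ref{prop:mixed}, and \ref{prop:compatible} show that (a) implies (c).

Statement (e) is the conjunction of (M) and (L1)--(L3).
For unfolded components, this is Remark \ref{rem:dual-closed}.
For folded ones, we use Lemma \ref{lem:linked}(b).
In $C_n$ and $BC_n$, a root $\eps_i\pm\eps_j$ can be linked only to $\pm(\eps_i\mp\eps_j)$, so (L2) is automatic.
In $B_n$ and $F_4$, two simple roots are linked exactly when they are short and orthogonal.
In $G_2$, there is a linked pair exactly when $\Phi_0$ is the set of short roots.
The assertions about (e) now follow from Proposition \ref{prop:pinnings}.

Finally, assume (d). If $k$ is infinite, then (a) holds by the observation after Definition \ref{defn:pointwise}.
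Suppose that $k$ is finite and the datum is tame.
Proposition \ref{prop:frame}(b) gives a frame over $R'$, defined over an extension $k'$ of odd degree.
By Propositions \ref{prop:mixed}, \ref{prop:compatible}, and \ref{prop:pinnings}(a),
the components of $R'$ satisfy (M) and (L1)--(L3) over $k'$.
For the other critical components, these conditions are vacuous.
Only (L3) depends on the field.
It equates two characters with values in $\{\pm1\}$,
and such characters agree if they agree on a subgroup of odd index.
So (e) holds over $k$, and hence so does (c).
\end{proof}

\begin{cor}
\label{cor:tables}
Let $k$ be any field, and let $\tilde\Phi$ be irreducible.
\begin{enumerate}[(a)]
\item
Suppose that $\Gamma$ has prime order and acts on $\tilde G$ by non-inner $k$-automorphisms that fix a pinning,
and that $G=(\tilde G^\Gamma)^\circ$.
If $\tilde\Phi$ has type $A_{2n}$, then there is a pointwise conorm.
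In all other types, there is one if and only if $p=|\Gamma|$.
\item
Suppose that $\Gamma$ is trivial and that $\Phi$ is not dual-closed in $\tilde\Phi$.
Then there is a pointwise conorm if and only if
$\tilde\Phi$ has type $B_n$, $C_n$, or $F_4$ and $p=2$, or $\tilde\Phi$ has type $G_2$ and $p=3$.
\end{enumerate}
These cases include all entries of \cite[Tables 11.1 and 11.2]{AL2}.
\end{cor}

\begin{proof}
Stabilizers of roots have order $1$ or $e$, so the data are tame.
In (a), the nonmultipliable multiples of the simple roots form a base of the system of nonmultipliable roots of $R$,
so there are no linked pairs. In (b), there are no folded components.
Thus (d) and (e) of Theorem \ref{thm:main} are equivalent.
In (a), we have $e=|\Gamma|$, the system $\Phi$ is irreducible, and $\Phi=R$ outside of type $A_{2n}$.
Both parts now follow from Table \ref{table:main}.
\end{proof}

\begin{rem}
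\label{rem:correction}
For the pairs $(E_6,F_4)$ and $(D_4,G_2)$, it is asserted in \cite[Example 11.2]{AL2} that
$s\mapsto\iota(s^{|\Gamma|})$ is a pointwise conorm, where $\iota$ embeds $H$ as a fixed-point group in $\tilde H$.
This map does not agree with the conorm on tori.
It sends each $\alpha\in\Phi$ to $|\Gamma|$ times a nonzero element of $\Z\tilde\Phi$,
hence to a vector of squared length at least $2|\Gamma|^2$.
But for short $\alpha$, formula \eqref{eq:nu} shows that $\nu_*(\alpha)$ has squared length $2|\Gamma|$.
So the last assertion of \cite[Proposition 11.1]{AL2} requires that these two pairs be added to Table 11.1 there.
\end{rem}

\begin{example}
The smallest negative case of Corollary \ref{cor:tables}(a) can be checked by hand.
Let $G=\Sp(4)$, $\tilde G=\GL(4)$, and $p\neq2$, so that $H=\SO(5)$.
Take an orthogonal $k$-basis $(v_i)_{i\in\Z/5}$, and put $P_i=\langle v_{2i},v_{2i+1}\rangle$.
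Each $\SO(P_i)\times\SO(P_{i+1})$ is a maximal $k$-torus,
on which a pointwise conorm $f$ would have eigenvalues $t_1^{\pm1},t_2^{\pm1}$.
Let $A_i$ be the fixed space of $f(\SO(P_i))$, and $B_i$ the sum of its other weight spaces.
Then $A_{i+1}=B_i$ and $B_{i+1}=A_i$.
After five steps we get $A_0=B_0$, which is absurd.
\end{example}

The next two examples show that existence over $k\sep$ does not imply existence over $k$.

\begin{example}
\label{ex:cube}
Let $\tilde G$ be split $\Spin(8)$, let $\Gamma=\Z/3$ act by triality,
and let $G$ be split $\PGL(3)$, with $\Phi$ the set of short roots in $G_2$.
By (L3) and Theorem \ref{thm:main}, there is a pointwise conorm if and only if $x^2+x+1$ has a root in $k$.
For finite $k$, this means that $|k|\not\equiv2\pmod3$.
\end{example}

\begin{example}
Over a general field, (P) cannot be replaced by (L1)--(L3).
Let $k=\mathbb R$, $\tilde G=\U(2,2)$, and $\tilde T(\mathbb R)=\mathbb C^\times\times\U(1)^2$.
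Complex conjugation takes the usual basis $(\chi_1,\chi_2,\chi_3,\chi_4)$ of $X^*(\tilde T)$
to $(-\chi_4,-\chi_2,-\chi_3,-\chi_1)$.
It commutes with the action $\chi_i\mapsto-\chi_{5-i}$ of $\Gamma=\Z/2$.
The short roots of $R=C_2$ give a datum with $G=\SO(3,1)$, and this datum satisfies (e).
If there were a pointwise conorm, then (c) would hold.
Since $m_C=1$ for both components, the proof of Proposition \ref{prop:construction} would give a homomorphism
$\SO(3,1)\longrightarrow\U(2,2)$ whose complexification is the standard representation.
That representation is irreducible, so its nonzero invariant Hermitian forms have signature $(3,1)$ or $(1,3)$.
Hence there is no pointwise conorm.
\end{example}

\begin{rem}
\label{rem:limits}
Two situations are not completely decided here.
First, if $k$ is finite and the datum is not tame,
then Table \ref{table:main} still determines exactly when there is an absolute pointwise conorm.
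We do not know whether a non-absolute one can exist when the conditions fail.

Second, the definition in \cite{AL2} allows data that do not have full rank.
Such a datum is the composition of an isotypy with a datum of full rank having the same $R$ and $\Phi$.
By \cite[Example 8.2 and Lemma 8.5]{AL2}, our conditions on the latter remain sufficient.
They are no longer necessary.
For example, let $G=\Sp(4)$ and $\tilde G=\GL(6)$, with $q^*$ the coordinate inclusion of $C_2$ in $R=C_3$.
Then (M) fails for $p\neq2$, but $g\mapsto g\oplus1$ is a pointwise conorm from $\SO(5)$ to $\GL(6)$.
\end{rem}

\end{document}
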